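# Double points of plane models and base points of pencils: divisor classes on $\overline{\mathcal M}_{g,1}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tarasca computed the class of the divisor in $\overline{\mathcal M}_{6,1}$ where the marked point lies over a double point of a plane sextic model. We compute the full class of the analogous divisor in every genus $g=3s$. This is one case of a formula valid for linear series of any genus, dimension and ramification with adjusted Brill–Noether number zero. We also show that the double point divisor is irreducible, and that its natural multiplicity is two in genus 6 and one in all higher genera. When $g+1$ is composite it is big, so its extremality in genus 6 does not persist.

## 1. Introduction

We work over $\mathbb C$, with $g\ge3$. The Picard group of the stack $\overline{\mathcal M}_{g,1}$ is freely generated by $\lambda,\psi,\delta_0,\dots,\delta_{g-1}$ [AC]. For $i>0$, the marked point of a general curve in $\Delta_i$ lies on the component of genus $i$. Put

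$$\mathcal{BN}=(g+3)\lambda-\tfrac{g+1}6\delta_0-\sum_{h=1}^{g-1}h(g-h)\delta_{g-h},\qquad
\mathcal W=-\lambda+\tbinom{g+1}2\psi-\sum_{h=1}^{g-1}\tbinom{h+1}2\delta_{g-h},$$

$$\mathcal K=12\lambda-\delta_0-4g(g-1)\psi+4\sum_{h=1}^{g-1}h(h-1)\delta_{g-h}.$$

The first two are the Brill–Noether class [EH87] and the class of the Weierstrass divisor [Cu].

### Previous results

For $g=3s$ and $d=2s+2$, let $\mathfrak D^2_d$ be the divisor of pointed curves $(C,p)$ with a $\mathfrak g^2_d$ mapping $p$ to a double point.

* Tarasca [T1] computed its class for $g=6$. For general $s$ he computed the coefficients of $\lambda,\psi,\delta_0,\delta_1,\delta_{g-1}$, using Khosla's push-forward formulas [Kh]. I know of no computation of the other $g-3$ coefficients for any $s\ge3$.
* Jensen [Je] proved that the divisor is extremal for $g=6$.
* Farkas and Tarasca [FT] computed the classes of all pointed Brill–Noether divisors, which lie in the span of $\mathcal{BN}$ and $\mathcal W$. Secant divisors in which all the secant points are marked are treated in [T2].

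### New results

For a partition $\nu$ and a pointed curve $(C,p)$ of genus $g$, let

$$W^\nu(C,p)=\{P\in \operatorname{Pic}^0(C): h^0(P((g-1+j-\nu_j)p))\ge j\text{ for all }j\ge1\},$$

with its determinantal scheme structure. Its expected codimension is $|\nu|$. Write $f^\nu$ and $f^{\nu/\kappa}$ for the numbers of standard Young tableaux of these shapes.

Fix a partition $\mu$ of $g$, and set $d_j=g-1+j-\mu_j$. Let $\mathfrak D_\mu\subset\overline{\mathcal M}_{g,1}$ be the closure of the divisor of pointed curves such that

$$\text{for some }P\in W^\mu(C,p),\text{ the pencil }|P(d_2p)|\text{ has a base point }x\neq p.$$

Its natural multiplicities are given by a resultant (§4).

On a general pointed curve, a series $l=(L,V)$ of type $\mathfrak g^r_d$ with vanishing sequence $a_0<\dots<a_r$ and adjusted Brill–Noether number zero corresponds to $P=L(-dp)$ and $\mu_{r+1-k}=g-d+r+a_k-k$. The pencil is then $l(-a_{r-1}p)$. Thus $\mathfrak D_\mu$ is the divisor where the base-point-freeness theorem [T1, Theorem 2] fails, and $\mathfrak D_{(s,s,s)}$ is Tarasca's divisor.

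For a partition $\nu$ of $g+1$, let $\chi^\nu_2,\chi^\nu_3,\chi^\nu_{22}$ be the values of the corresponding irreducible character of $S_{g+1}$ on a transposition, a 3-cycle and a double transposition. Define

$$B_\nu=\frac{f^\nu-4\chi_3^\nu+3\chi_{22}^\nu}{2(g+1)}\,\mathcal{BN}+\frac{f^\nu+(g-3)\chi_3^\nu-(g-2)\chi_{22}^\nu}{g+1}\,\mathcal W.$$

Let $\mu+\epsilon_j$ be $\mu$ with a box added in row $j$. Set $B_{\mu+\epsilon_j}=0$ if this is not a partition. Finally, for $1\le h\le g$ put

$$m_h=\sum_{\kappa\subset\mu,\ |\kappa|=h}f^\kappa f^{\mu/\kappa}\,(h-\kappa_1)(h+1-\kappa_2).$$

**Theorem A.** For every $g\ge3$ and every partition $\mu$ of $g$,

$$[\mathfrak D_\mu]=d_2B_{\mu+\epsilon_1}+d_1B_{\mu+\epsilon_2}-2\sum_{j\ge1}B_{\mu+\epsilon_j}+2f^\mu\mathcal W+\frac{m_2}2\mathcal K+m_g\psi-\sum_{h=1}^{g-1}m_h\delta_{g-h}.$$

**Theorem B.** Let $g=3s\ge6$, $\mu=(s,s,s)$ and $N=f^\mu=\frac{2(3s)!}{s!(s+1)!(s+2)!}$. Then $[\mathfrak D_\mu]=a\lambda+c\psi-\sum_{i=0}^{g-1} b_i\delta_i$, where, as in [T1],

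$$\frac aN=\frac{48s^4+80s^3-16s^2-64s+24}{(3s-1)(3s-2)(s+3)},\quad \frac cN=\frac{2s(s-1)}{3s-1},\quad \frac{b_0}N=\frac{24s^4+23s^3-18s^2-11s+6}{3(3s-1)(3s-2)(s+3)},$$

and for all $1\le i\le g-1$,

$$b_i=N(g-i)\left(\frac{20s(s^2+s-1)\,i}{(3s-1)(3s-2)(s+3)}-\frac{4s^2}{3s-1}\right)+m_{g-i}.$$

For $s\ge3$ the cycle $\mathfrak D_\mu$ is a prime divisor. For $s=2$ it is twice a prime divisor.

In this case $f^{\mu/\kappa}=f^{(s-\kappa_3,s-\kappa_2,s-\kappa_1)}$, so the hook formula gives every term of $m_h$. For $s=2$ we recover the class in [T1]; the underlying prime divisor has half that class. The first new case is $g=9$:

$$717\lambda+63\psi-99\delta_0-408\delta_1-756\delta_2-991\delta_3-1125\delta_4-1146\delta_5-1044\delta_6-819\delta_7-471\delta_8.\tag{1}$$

**Theorem C.**

1. If $\mu$ has three rows and $\mu_3\ge2$, then $[\mathfrak D_\mu]$ is not in the span of $\mathcal{BN}$ and $\mathcal W$. Such $\mu$ exist for every $g\ge6$.
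2. If $s\ge3$ and $3s+1$ is composite, for instance if $s$ is odd, then $\mathfrak D_{(s,s,s)}$ is big, and hence not extremal.

The method is to realize the divisor as the zero locus of a resultant on a finite cover, and to find the exact order of vanishing of that resultant along each boundary divisor.

## 2. Background

We use the following results of Eisenbud and Harris. Here $\rho$ is the adjusted Brill–Noether number.

**(E1)** [EH86] On a general pointed curve, with any number of marked points, the linear series with given ramification form a family of dimension $\rho$, or there are none. For a limit linear series, the sum of the numbers $\rho$ of the aspects is at most the total $\rho$. If $\rho=0$, an isolated refined limit series extends, with its ramification, to any regular smoothing after a base change.

**(E2)** [EH89; see also FT] The locus $\{W^\nu(C,p)\ne\emptyset\}\subset\mathcal M_{g,1}$ has codimension at least two if $|\nu|\ge g+2$. If $|\nu|=g+1$, it has at most one divisorial component, and the class of the closure of that component lies in the span of $\mathcal{BN}$ and $\mathcal W$.

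It is convenient to write limit series with poles. Take a regular family over a discrete valuation ring with parameter $t$, whose special fibre is of compact type. Extend a degree zero line bundle $P$ on the generic fibre so that it has degree zero on every component.

The *leading term* of a nonzero rational section $\sigma$ on a component $Y$ is $\sigma^Y=(t^{-\operatorname{ord}_Y\sigma}\sigma)|_Y$. The leading terms of an $n$-dimensional space $V$, together with zero, form an $n$-dimensional space. Up to a twist this is the $Y$-aspect of $V$.

If $\sigma$ has poles only at the marked point of the generic fibre, then at a node $q=Y\cap Y'$,

$$\operatorname{ord}_q\sigma^Y+\operatorname{ord}_q\sigma^{Y'}\ge0.\tag{2}$$

Indeed, the left side is the local intersection number of the special fibre with the horizontal zero divisor of $\sigma$. So equality holds exactly when that divisor avoids $q$.

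## 3. Series on a general two-pointed curve

Let $(Y,p,q)$ have genus $i\ge1$. In this section $d_1<\dots<d_n$ and $0\le e_1<\dots<e_n$ are arbitrary integer sequences.

A *series of type $(d,e)$* consists of $P\in\operatorname{Pic}^0(Y)$ and an $n$-dimensional space $V\subset H^0(Y\setminus p,P)$, whose pole orders at $p$ are termwise at most $d$ and whose vanishing orders at $q$ are termwise at least $e$. The adjusted Brill–Noether number is

$$\rho=i-\sum_j(i-d_j+e_j).$$

The next lemma strengthens [T1, Theorem 2]. It uses the familiar correspondence between tableaux and series on chains of genus one components; compare [CDPR, Pf].

**Lemma 1.** Let $(Y,p,q)$ be general.

(a) If $\rho=0$, every series of type $(d,e)$ has a basis $\sigma_1,\dots,\sigma_n$ with
$$\operatorname{div}\sigma_j=Z_j+e_jq-d_jp,$$
where the effective divisors $Z_j$ are pairwise disjoint and avoid $p$ and $q$.

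(b) Let $\kappa\subset\mu$ be partitions of $h$ and $h+i$ with at most $n$ rows. For $d_j=h+i-1+j-\mu_j$ and $e_j=h-1+j-\kappa_j$, there are at least $f^{\mu/\kappa}$ series of type $(d,e)$.

*Proof.* (a) The condition is constructible. So it suffices to prove it on the geometric generic fibre of every smoothing of a chain of $i$ elliptic curves, with $q$ and $p$ on the two ends, where the two special points of each component differ by a non-torsion class.

After base change and resolution, the special fibre is a chain $Y_1,\dots,Y_m$ of elliptic and rational curves. Let $q_{k-1},q_k$ be the special points of $Y_k$, with $q_0=q$ and $q_m=p$. Let $V^k$ be the space of leading terms on $Y_k$. Write $e^k_j$ for its vanishing orders at $q_{k-1}$ and $d^k_j$ for its pole orders at $q_k$, both in increasing order. Semicontinuity and the compatibility condition for limit series give

$$e^1_j\ge e_j,\qquad e^{k+1}_j\ge d^k_j,\qquad d^m_j\le d_j.\tag{3}$$

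By a dimension count, $V^k$ contains a nonzero section $\tau^k_j$ with divisor at least $e^k_jq_{k-1}-d^k_jq_k$. Hence $d^k_j\ge e^k_j$. If $Y_k$ is elliptic, equality forces $P|_{Y_k}\cong\mathcal O(e_j^k(q_{k-1}-q_k))$, so it holds for at most one $j$. Therefore

$$\sum_{j,k}(d_j^k-e_j^k)\ge i(n-1)=\sum_j(d_j-e_j).$$

It follows that (3) consists of equalities, and that:

* on a rational component, $d^k_j=e^k_j$ for all $j$;
* on an elliptic component, $d^k_{j_0}=e^k_{j_0}$ for one index $j_0$, and $d^k_j=e^k_j+1$ for $j\ne j_0$.

In the elliptic case, for $j\ne j_0$ the section $\tau_j^k$ has one further zero

$$z^k_j\sim q_k+(e^k_{j_0}-e^k_j)(q_{k-1}-q_k).$$

These points are distinct from each other and from $q_k$. They also differ from $q_{k-1}$, since $e^k_{j_0}-e^k_j=1$ would give $d^k_j=d^k_{j_0}$.

Thus on every component the $\tau_j^k$ have exactly the orders $e_j^k$ and $d_j^k$, and they form a basis of $V^k$. Consequently, a nonzero element of $V^k$ with vanishing order at least $e^k_j$ has pole order at least $d^k_j$. One with pole order at most $d^k_j$ has vanishing order at most $e^k_j$.

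On the generic fibre, choose $0\ne\sigma_j\in V$ with divisor at least $e_jq-d_jp$. Apply the last two statements and (2) along the chain, once from each end. They show that the leading term of $\sigma_j$ on $Y_k$ is a multiple of $\tau^k_j$, and that (2) is an equality at every node. So $Z_j$ specializes to the sum of the points $z^k_j$. This proves (a).

(b) A standard tableau of shape $\mu/\kappa$ specifies an index $j_0$ for each elliptic component. The divisors above then define a refined limit series on the original chain, and different tableaux give different series. By the analysis above there are only finitely many limit series of this type. So they all smooth, by (E1). ∎

Take $\kappa=\emptyset$ and an auxiliary general point $q$. We see that on a general pointed curve of genus $|\mu|$, the locus $W^\mu$ has at least $f^\mu$ points. At each of its points the pole orders are exactly the $d_j$, and the pencil $|P(d_2p)|$ is base-point free. The locus is finite by (E1), and has degree $f^\mu$ by the determinantal formula recalled in §5. It therefore consists of $f^\mu$ reduced points.

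## 4. Definition of the divisor

We first exclude excess components over divisors in moduli.

**Lemma 2.** A very general member of a prime divisor in $\mathcal M_{g,1}$ has simple Jacobian.

*Proof.* Otherwise the variation of Hodge structure splits orthogonally over an analytic open subset of the divisor. This gives $H^0(\omega_C)=U_1\oplus U_2$ with $U_1,U_2\neq0$, such that $U_1\cdot U_2\subset H^0(\omega_C^2)$ is conormal to the image of the divisor in $\mathcal M_g$. By Hopf's lemma, $\dim U_1\cdot U_2\ge g-1\ge2$. But the image has codimension at most one. ∎

**Proposition 3.** If $|\mu|=g$, the locus where $\dim W^\mu(C,p)>0$ has codimension at least two in $\mathcal M_{g,1}$.

*Proof.* Suppose it contains a prime divisor $D$.

Every complete curve $\Gamma\subset W^\mu(C,p)$ meets some $W^\nu$ with $|\nu|=g+1$ (compare [FHL]). Otherwise the unique divisor in $|P(d_1p)|$ would give an injective morphism from $\Gamma$ to the affine variety $\operatorname{Sym}^{d_1}(C\setminus p)$. By (E2), therefore, $[\overline D]=x\,\mathcal{BN}+y\,\mathcal W$ for some $x,y$.

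Fix an elliptic curve $E$ and consider two complete families.

* $T_0$: attach $E$ to a general pointed curve of genus $g-1$, and let $p$ move on $E$.
* $T_1$: attach $E$ to a general pointed curve of genus $g-2$. At a moving point of $E$, attach a fixed general two-pointed elliptic curve whose other point is $p$.

We claim that $\overline D$ misses both families. Suppose it contains a fibre $C_0$. By Lemma 2, there is a smoothing of $C_0$ inside $\overline D$ whose geometric generic Jacobian $J$ is simple. After base change, $W^\mu\subset J$ contains a geometrically irreducible curve $\Gamma$. Since $J$ is simple, the sum map $\Gamma^g\to J$ is surjective.

By properness, the limit $\Gamma_0$ of $\Gamma$ has the same property in $J(C_0)$. So $\Gamma_0$ surjects onto the factor $\operatorname{Pic}^0(E)$. Hence there is a limit series with total $\rho=0$ whose line bundle on $E$ is very general.

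As $E$ has at most two special points, this aspect has $\rho\ge1$: in the notation of Lemma 1, no equality $d_j^k=e_j^k$ can occur. All other components are general pointed curves or three-pointed rational curves, so their aspects have $\rho\ge0$. This contradicts (E1) and proves the claim.

The nonzero degrees on $T_0$ are $\psi=1$, $\delta_1=-1$, $\delta_{g-1}=1$. On $T_1$ the contributions are $-1,-1,1$ to $\delta_1,\delta_2,\delta_{g-1}$ respectively. Thus

$$\mathcal{BN}\cdot T_0=0,\qquad \mathcal W\cdot T_0=g^2-1,\qquad \mathcal{BN}\cdot T_1=2(g-2).$$

So $x=y=0$, which is impossible for a nonzero effective divisor. ∎

Let $\phi:\mathcal J\to\mathcal M_{g,1}$ be the universal Jacobian, and let $\mathbf W^\nu\subset\mathcal J$ be the universal loci. Over any base, $\pi$ denotes the universal curve, $\omega$ its relative dualizing class and $p$ its marked section. Let $\mathcal P$ be the Poincaré bundle, trivialized along $p$, and put

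$$\xi=c_1(\mathcal P),\qquad \theta=-\tfrac12\pi_*(\xi^2).$$

From now on $|\mu|=g$, $d_j=g-1+j-\mu_j$ and $n=g+1$, so that $d_n=2g$.

By (E2) and Proposition 3, there is an open set $U\subset\mathcal M_{g,1}$, with complement of codimension at least two, over which $\mathbf W^\mu$ is finite and every $\mathbf W^\nu$ with $|\nu|\ge g+2$ is empty. Every component of $\mathbf W^\mu|_U$ has codimension at most $g$ in $\mathcal J$, and so dominates $U$. By §3, this scheme is generically reduced, of degree $f^\mu$ over $U$.

At a point of $\mathbf W^\mu|_U$, the pole orders are $d_1,d_2,\dots$, except that one of them may be lowered by one. Hence $h^0(P(d_jp))=j$, and $V_j=\pi_*\mathcal P(d_jp)$ is a vector bundle of rank $j$ compatible with base change. Put $S_j=V_j/V_{j-1}$, with $V_0=0$. Let $E_j$ be the zero divisor of the leading coefficient map

$$\ell_j:S_j\longrightarrow\mathcal P(d_jp)|_p.$$

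As a scheme, $E_j=\mathbf W^{\mu+\epsilon_j}|_U$ if $\mu+\epsilon_j$ is a partition. Otherwise $E_j$ is empty.

Put $\mathcal L_j=\mathcal P(d_jp)\otimes\pi^*S_j^{-1}$. The bundle $\mathcal L_1$ has a tautological section, whose zero divisor $H_1$ is finite and flat over the base. Evaluation of $V_2$ gives a section of $\mathcal L_2|_{H_1}$. Let $\operatorname{Res}$ be its norm to the base.

The section $\operatorname{Res}$ vanishes exactly where these two sections have a common zero. A common zero at $p$ would lower two pole orders, which does not happen over $U$. So $\operatorname{Res}$ vanishes exactly where $|P(d_2p)|$ has a base point other than $p$. By §3, it does not vanish identically on any component.

**Definition.** $\mathfrak D_\mu$ is the closure in $\overline{\mathcal M}_{g,1}$ of the cycle $\phi_*\operatorname{div}(\operatorname{Res})$.

## 5. The classes of the divisors $E_j$

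Pointed Brill–Noether classes were computed in [FT], in a different form. We derive the character formula directly, since we need the scheme-theoretic multiplicities.

**Proposition 4.** If $\nu=\mu+\epsilon_j$ is a partition, the closure of $\phi_*E_j$ has class $B_\nu$.

*Proof.* By (E2), it suffices to compare the coefficients of $\lambda$ and $\psi$.

*Reduction to Schur functions.* Put $d_i'=g-1+i-\nu_i$. Since $\mathbf W^\nu|_U$ has the expected codimension, the Kempf–Laksov formula [Fu, Theorem 14.3] gives its class as

$$\det\big(c_{\nu_i-i+k}(-R\pi_*\mathcal P(d'_ip))\big)_{i,k}.$$

Terms divisible by $\psi^2$ push forward to zero for degree reasons. Modulo $\psi^2$,

$$c(-R\pi_*\mathcal P(dp))=c(-R\pi_*\mathcal P)\left(1+\tbinom{d+1}2\psi\right).$$

Let $\mathbf s_\nu=\det(c_{\nu_i-i+k}(-R\pi_*\mathcal P))$. The class to be pushed forward is then

$$\mathbf s_\nu+\psi\sum_i\tbinom{d'_i+1}2\mathbf s_{\nu-\epsilon_i},\tag{4}$$

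where the sum runs over the removable boxes of $\nu$.

Expand the Schur functions by Frobenius's formula $\mathbf s_\nu=\sum_\alpha\chi^\nu(\alpha)\mathbf p_\alpha/z_\alpha$. Here the power sums are $\mathbf p_r=(-1)^rr!\operatorname{ch}_r(R\pi_*\mathcal P)$.

Put $k_{ab}=\pi_*(\xi^a\omega^b)$. This class has degree $a+b-1$. It has weight $a$, meaning that multiplication by an integer $m$ on $\mathcal J$ scales it by $m^a$. That map has degree $m^{2g}$, so $\phi_*$ kills all weights other than $2g$.

Define the *defect* of a monomial as twice its degree minus its weight. In degree $g+1$, only defect two contributes. Up to terms of defect at least three, Grothendieck–Riemann–Roch gives

$$\mathbf p_1=\theta+\tfrac12k_{11}-\lambda,\qquad \mathbf p_2=\tfrac13k_{30}-\tfrac12k_{21},\qquad \mathbf p_3=-\tfrac14k_{40},\qquad \mathbf p_r=0\quad(r\ge4).$$

Write $\langle F\rangle=\phi_*(e^\theta F)$, so that $\langle1\rangle=1$. We obtain $\phi_*\mathbf s_{\nu-\epsilon_i}=f^{\nu-\epsilon_i}$. Omitting the superscript $\nu$, we also obtain

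$$\phi_*\mathbf s_\nu=f\left\langle\tfrac18k_{11}^2-\lambda\right\rangle+\chi_2\left\langle\tfrac1{12}k_{30}k_{11}-\tfrac14k_{21}\right\rangle-\tfrac1{12}\chi_3\langle k_{40}\rangle+\tfrac1{72}\chi_{22}\langle k_{30}^2\rangle.\tag{5}$$

*The five brackets.* On the fibre square of the universal curve, with points $x,y$ and diagonal $\Delta$, put

$$G=\Delta-p_x-p_y-\psi,\qquad \gamma=G|_\Delta=-\omega-2p-\psi.$$

For integers $u,v$, translation by $-u(x-p)-v(y-p)$ pulls $\theta$ back to

$$\theta+u\xi_x+v\xi_y-\tfrac12(u^2\gamma_x+2uvG+v^2\gamma_y).$$

Push-forward is invariant under translation, so

$$\langle e^{u\xi_x+v\xi_y}\rangle=\exp\tfrac12(u^2\gamma_x+2uvG+v^2\gamma_y).$$

Now compare coefficients and integrate over $x$ and $y$. We use $\pi_*\omega^2=12\lambda$, $p^2=-p\psi$, $p\omega=p\psi$ and $Gp_x=Gp_y=0$. With $A=12\lambda-4g(g-1)\psi$, the result is

$$\begin{aligned}
\langle k_{11}^2\rangle&=\textstyle\int\omega_xG\omega_y=A,\\
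\langle k_{30}k_{11}\rangle&=3\textstyle\int\gamma_xG\omega_y=-3A,\\
\langle k_{21}\rangle&=\textstyle\int\gamma\omega=-12\lambda-2g\psi,\\
\langle k_{40}\rangle&=3\textstyle\int\gamma^2=36\lambda+12g\psi,\\
\langle k_{30}^2\rangle&=9\textstyle\int\gamma_xG\gamma_y+6\int G^3=9A+6(12\lambda+6g\psi).
\end{aligned}$$

*The second term of (4).* The Jucys–Murphy element $T=\sum_{k\le g}(k\ \ g+1)$ acts on the summand $\nu-\epsilon_i$ of the representation $\nu$ by the scalar $\nu_i-i=g-1-d_i'$. Also $\operatorname{tr}T=g\chi_2$ and $\operatorname{tr}T^2=gf+g(g-1)\chi_3$. Hence

$$\sum_i\tbinom{d_i'+1}2f^{\nu-\epsilon_i}=\tfrac12\operatorname{tr}\big((g-T)(g-1-T)\big)=\tfrac g2\big(gf-(2g-1)\chi_2+(g-1)\chi_3\big).$$

Adding this multiple of $\psi$ to (5) gives

$$\tfrac12(f-6\chi_3+5\chi_{22})\lambda+\tfrac g2\big(f+(g-3)\chi_3-(g-2)\chi_{22}\big)\psi.$$

This is the restriction of $B_\nu$ to $\mathcal M_{g,1}$. ∎

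## 6. Proof of Theorem A

Let $\eta:X\to\overline{\mathcal M}_{g,1}$ be the normalization of $\overline{\mathcal M}_{g,1}$ in $\mathbf W^\mu|_U$. It is finite of degree $f^\mu$. We freely discard subsets of codimension two in the base. In particular, we may assume that $X$ is smooth.

Over $\Delta_i$ with $i>0$, extend $\mathcal P$ with degree zero on both components.

Over $\Delta_0$, it extends as a family of rank one torsion-free sheaves. Suppose a limit at a general point were not locally free. It would be the direct image of a bundle $P'$ of degree $-1$ on the normalization $C'$. Semicontinuity would then give $P'(p)\in W^\mu(C',p)$. This is impossible, since $(C',p)$ is general of genus $g-1$.

So $\mathcal P$ extends as a line bundle over $X$, trivialized along $p$. We define $V_j,S_j,\ell_j,\mathcal L_j$ by the same formulas as before. Now $H_1$ denotes the horizontal part of the zero divisor of the tautological section of $\mathcal L_1$. Its norm again defines $\operatorname{Res}$.

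### Step 1: irreducible nodal curves

*Neither $\ell_j$ nor $\operatorname{Res}$ vanishes on a divisor over $\Delta_0$.*

Suppose otherwise. Pull back the fibre of $V_\bullet$ to the normalization $(C',p,x,y)$ of a general nodal curve. We get a degree zero bundle $P'$ and a flag of spaces $V_j\subset H^0(P'(d_jp))$ with two properties:

* $x+y$ imposes at most one condition on $V_n$;
* either some $\ell_j$ vanishes, or $V_1$ and $V_2$ have a common zero, as spaces of sections of $P'(d_1p)$ and $P'(d_2p)$.

These conditions are closed, and the space of such bundles and flags is proper. So we may specialize to $y=x$.

Then $V_n$ has vanishing sequence at least $e=(0,2,3,\dots,n)$ at the general point $x$. The type $(d,e)$ has $\rho=0$ in genus $g-1$. By Lemma 1(a), the pole orders are exactly the $d_j$, and $V_j=\langle\sigma_1,\dots,\sigma_j\rangle$. Thus no $\ell_j$ vanishes. Since $e_1=0$, the sections $\sigma_1$ and $\sigma_2$ have no common zero. This is a contradiction.

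### Step 2: reducible curves

Let $C_1\cup_qC_2$ be general in $\Delta_{g-h}$, with $p\in C_1$ and $C_2$ of genus $h$. Take a disc transverse to the boundary, with parameter $t$, so that the total space is regular. For $\kappa\subset\mu$ with $|\kappa|=h$, put $e_j=h-1+j-\kappa_j$.

A bundle $P_2\in W^\kappa(C_2,q)$ and a series of type $(d,e)$ on $(C_1,p,q)$ form a refined limit series. We say it has *type $\kappa$*. By Lemma 1 there are at least $f^\kappa f^{\mu/\kappa}$ of these, and by (E1) they all smooth.

Since $\sum_\kappa f^\kappa f^{\mu/\kappa}=f^\mu$, they are in bijection with the sheets of $\eta$. Local monodromy preserves limits, so it is trivial. Thus $\eta$ is étale here, with exactly $f^\kappa f^{\mu/\kappa}$ sheets of type $\kappa$.

Fix a sheet of type $\kappa$. On $C_1$, the leading terms of $V_j$ form the span of the sections $\sigma_1,\dots,\sigma_j$ of Lemma 1. They therefore vanish at $q$ to order at most $e_j$. By (2), the leading terms of $V_j$ on $C_2$ have pole order at most $e_j$. By dimension they fill $H^0(P_2(e_jq))$.

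Choose $u_j\in V_j$ whose leading term on $C_2$ has pole order exactly $e_j$. Scale it to have order zero along $C_1$. By (2), its restriction to $C_1$ is a nonzero multiple of $\sigma_j$, and (2) is an equality. As a section of $\mathcal P(d_jp)$ it therefore has divisor

$$\operatorname{div}u_j=H_j+e_jC_2,\tag{6}$$

where $H_j$ is horizontal and avoids $q$. The $u_j$ form a basis of $V_n$, and their leading terms are independent on each component. We draw three conclusions.

**(i)** No $\ell_j$ vanishes at $t=0$, since $\sigma_j$ has pole order exactly $d_j$.

**(ii)** The divisors $H_1$ and $H_2$ are disjoint. On $C_1$ this is Lemma 1(a). On $C_2$ it holds because $|P_2(e_2q)|$ is base-point free. Intersecting (6) with $C_2$ gives $H_1\cdot C_2=e_1$. Hence

$$\operatorname{ord}_t\operatorname{Res}=H_1\cdot(H_2+e_2C_2)=e_1e_2=(h-\kappa_1)(h+1-\kappa_2).\tag{7}$$

**(iii)** The submodule $\pi_*\mathcal P(2gp-2hC_2)\subset V_n$ has basis $t^{\max(0,2h-e_j)}u_j$. Its colength is

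$$\sum_{j=1}^h(h+1-j+\kappa_j)=\tbinom{h+1}2+h.\tag{8}$$

### Step 3: two relations on $X$

We omit $\eta^*$ from the notation. By Steps 1 and 2, the divisor $E_j$ of $\ell_j$ has no boundary components. Also $c_1(S_j)=-d_j\psi-E_j$.

The bundle $\mathcal L_2$ has degree zero on $C_2$, so the vertical part of (6) does not affect the class of the norm. Therefore

$$[\operatorname{div}\operatorname{Res}]=\pi_*\big(c_1(\mathcal L_1)c_1(\mathcal L_2)\big)=-2\theta+d_1d_2\psi+d_2E_1+d_1E_2.\tag{9}$$

Put $\beta=\pi_*(\xi\omega)$. Let $F_h$ be the divisor in the universal curve swept out by the unmarked components of genus $h$. Consider

$$\mathcal L=\mathcal P\Big(2gp-\sum_h2hF_h\Big).$$

On each component of a fibre its degree is twice the arithmetic genus, so $R^1\pi_*\mathcal L=0$. We have $\pi_*F_h^2=-\delta_{g-h}$ and $\pi_*(F_h\omega)=(2h-1)\delta_{g-h}$. Grothendieck–Riemann–Roch gives

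$$c_1(\pi_*\mathcal L)=\lambda-\theta-\tfrac12\beta-\tbinom{2g+1}2\psi-\sum_hh\,\delta_{g-h}.$$

Adding the colengths (8) gives $c_1(V_n)$. On the other hand,

$$c_1(V_n)=-\sum_{j=1}^n(d_j\psi+E_j),\qquad \sum_{j=1}^nd_j=\tbinom{2g+1}2-\tbinom{g+1}2.$$

Comparing the two expressions yields

$$\sum_jE_j=\theta+\tfrac12\beta+\mathcal W.\tag{10}$$

### Step 4: push-forward

The class $\eta_*\xi$ lives on the universal curve $\overline{\mathcal M}_{g,2}$. It has degree zero on every component of a fibre and is trivial along $p$. Modulo pull-backs from the base, the Picard group is generated by $\omega$, $p$ and the $F_h$ [AC]. Hence $\eta_*\xi$ is a rational multiple of

$$\zeta=\omega-(2g-2)p+\sum_h(2h-1)F_h-(2g-1)\psi.$$

To find the multiple, restrict to the component $C_2$ of a general fibre with $h=2$. There $\zeta$ restricts to $\omega_{C_2}(-2q)$, which is not torsion. The bundle $P_2$ is trivial on the sheets of type $(2)$, and equals $\omega_{C_2}(-2q)$ on those of type $(1,1)$. So the multiple is $f^{\mu/(1,1)}=m_2/2$.

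Mumford's formula $\pi_*\omega^2=12\lambda-\sum_{i\ge0}\delta_i$ gives $\pi_*(\zeta\omega)=\mathcal K$. Therefore

$$\eta_*\beta=\tfrac12m_2\,\mathcal K.\tag{11}$$

By Step 1 and (7),

$$\eta_*\operatorname{div}\operatorname{Res}=\mathfrak D_\mu+\sum_{h=1}^{g-1}m_h\Delta_{g-h}.$$

Eliminate $\theta$ from (9) using (10), and push forward. Proposition 4, formula (11) and the equality $m_g=f^\mu d_1d_2$ give Theorem A. ∎

**Checks.** The formula gives $0$ for $\mu=(2,1)$ and $\mu=(2,2)$, and the hyperelliptic class for $\mu=(1,1,1)$. For $\mu=(3,3,2)$ the coefficient of $\psi$ is $132$. This agrees with the count $1848=14\cdot132$ of the locus $Y$ in [T1, §3.3] for $s=3$.

## 7. Proof of Theorem B

### The class

Let $\nu$ be a partition of $n=g+1$. Let $M_r$ be the sum of the $r$-th powers of the contents (column minus row) of its boxes. The standard content formulas are

$$\frac{\chi_3}f=\frac{3\left(M_2-\binom n2\right)}{n(n-1)(n-2)},\qquad \frac{\chi_{22}}f=\frac{4\left(M_1^2-3M_2+2\binom n2\right)}{n(n-1)(n-2)(n-3)}.$$

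Only two boxes can be added to $(s,s,s)$. The content formulas and the hook formula give the following values.

| $\nu$ | $f^\nu/(nN)$ | $\chi_3/f$ | $\chi_{22}/f$ |
|---|---|---|---|
| $(s+1,s,s)$ | $\frac3{s+3}$ | $\frac{(s-1)(s-7)}{9s^2-1}$ | $\frac{9s^3-54s^2+127s-90}{3(9s^2-1)(3s-2)}$ |
| $(s,s,s,1)$ | $\frac s{s+3}$ | $\frac{s^3-9s^2+7s+9}{s(9s^2-1)}$ | $\frac{3s^4-22s^3+45s^2+6s-24}{s(9s^2-1)(3s-2)}$ |

With $\tau=\frac{4(s^2-1)(3s+4)}{(s+3)(9s^2-1)(3s-2)}$, it follows that

$$\frac{B_{(s+1,s,s)}}N=3\tau\,\mathcal{BN}+\frac8{9s^2-1}\mathcal W,\qquad \frac{B_{(s,s,s,1)}}N=s\tau\,\mathcal{BN}+\frac{s^2-1}{9s^2-1}\mathcal W.$$

Also $d_1=2s$, $d_2=2s+1$ and $m_2/2=f^{(s,s-1,s-1)}=N\frac{s+1}{3s-1}$. Theorem A becomes

$$[\mathfrak D_\mu]=N\left((4s-3)\tau\,\mathcal{BN}+\frac{16s^2+16s-8}{9s^2-1}\mathcal W+\frac{s+1}{3s-1}\mathcal K+2s(2s+1)\psi\right)-\sum_{h=1}^{g-1}m_h\delta_{g-h}.$$

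Expanding gives the stated coefficients. For $s=3$ one finds

$$(m_1,\dots,m_8)=(0,42,126,252,420,640,924,1260),$$

which gives (1).

### Irreducibility

First, no component of $\mathfrak D_\mu$ is pulled back from $\mathcal M_g$. Let $C$ be very general in a divisor of $\mathcal M_g$, or in $\mathcal M_g$ itself. By (E2), it has no $\mathfrak g^2_{d-1}$ and no $\mathfrak g^1_{s+1}$, since these have $\rho=-3$ and $\rho=-s$. By Lemma 2, it is not a multiple cover of a curve of positive genus.

So every $\mathfrak g^2_d$ on $C$ is base-point free and birational. There are finitely many of them, by Proposition 3. Hence only finitely many points of $C$ lie over singular points of these models.

We now use the following facts about plane curves [Ha].

* A family of integral plane curves of degree $d$ and geometric genus $g$ that has dimension $3d+g-1$ has nodal general member.
* The Severi variety of such nodal curves is irreducible.
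* Nodes can be smoothed independently.
* For rational nodal curves, monodromy induces every permutation of the nodes.

Since $3g-3+8=3d+g-1$, the $N$ plane models of a general curve are nodal, and are general points of the Severi variety. Each has $\binom{d-1}2-g=2s(s-1)$ nodes.

In the space of rational curves, a loop around a general curve with one cusp interchanges the two branches at one node and fixes all other branches. Along the locus of rational nodal curves, the closure of the Severi variety has a smooth sheet for each choice of $2s(s-1)$ nodes to be kept. Loops preserving this choice can be pushed into that sheet.

It follows that the monodromy of the Severi variety is transitive on the $4s(s-1)$ branches at the nodes. So the support of $\mathfrak D_\mu$ is irreducible. Write $\mathfrak D_\mu=kD$, with $D$ a prime divisor.

### The multiplicity

The degree of $\mathfrak D_\mu$ on a general fibre $C$ of $\mathcal M_{g,1}\to\mathcal M_g$ is

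$$(2g-2)c=4s(s-1)N.$$

This equals the number of pairs consisting of a net and a point over one of its nodes. So $k$ is the number of nets for which a given point of $D\cap C$ lies over a node. By [AC], $k$ also divides every coefficient of $[\mathfrak D_\mu]$.

*Case $s=2$.* The coefficients $62$ and $4$ show that $k\le2$. A general curve of genus 6 lies in $|-2K_S|$ on a quintic del Pezzo surface $S$, and its five nets come from the five blow-downs $S\to\mathbb P^2$ (see [Je]). Each of the ten lines of $S$ is contracted by two of these. So $k=2$.

*Case $s=3$.* The coefficients $63$ and $991$ in (1) are coprime. So $k=1$.

*Case $s\ge4$.* Edidin [Ed] proved that when $\rho=0$ and $r+1\ne g-d+r$, the monodromy group of the $\mathfrak g^r_d$'s contains the alternating group. This applies here, because $s\neq3$.

Each point of $D\cap C$ determines a $k$-element set of nets. The collection of these sets is invariant under monodromy, so every $k$-element set occurs. Counting those that contain a fixed net gives

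$$\binom{N-1}{k-1}\le4s(s-1)<N-1.$$

The last inequality holds because $N=462$ for $s=4$, and $N$ more than doubles each time $s$ increases by one. Hence $k=1$ or $k=N$.

If $k=N$, then $c/N$ is an integer, so $3s-1$ divides $2s(s-1)$. But $18s(s-1)\equiv-4\pmod{3s-1}$, so this is impossible. Therefore $k=1$. ∎

## 8. Proof of Theorem C

**Lemma 5.** If $\mu$ has at most three rows, then $m_h/\binom h2$ is nondecreasing for $2\le h\le g$. If $\mu_3\ge2$, the last step is strict.

*Proof.* Let $\kappa\subset\mu$ have size $h\ge3$. Put $e_1=h-\kappa_1$, $e_2=h+1-\kappa_2$ and $w(\kappa)=e_1e_2$. Set

$$x=\kappa_1-\kappa_2+1,\qquad y=\kappa_2-\kappa_3+1,\qquad z=\kappa_3.$$

Then $h=x+2y+3z-3$, $e_1=y+2z-1$ and $e_2=e_1+x$.

Let $r_j=f^{\kappa-\epsilon_j}/f^\kappa$, taken to be zero if the box cannot be removed. Then $r_1+r_2+r_3=1$, and the hook formula gives

$$hr_1=\frac{(x+y+z)(x-1)(x+y-1)}{x(x+y)},\qquad hr_3=\frac{z(y+1)(x+y+1)}{y(x+y)}.$$

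Therefore

$$\begin{aligned}(h-2)w(\kappa)-h\sum_jr_jw(\kappa-\epsilon_j)&=(h-2e_1)e_2-hr_1x+hr_3(e_1-1)\\&=\frac{2z(z-1)(x+2y+1)}{y(x+y)}\ \ge\ 0.\end{aligned}$$

Multiplying by $f^\kappa f^{\mu/\kappa}$ and summing over $\kappa$ gives $(h-2)m_h\ge h\,m_{h-1}$. For $h=g$ and $\mu_3\ge2$ the inequality is strict. ∎

Put $\tilde m_h=m_h-\binom h2m_2$. From the definitions,

$$\mathcal K=\frac6{g+1}\big(\mathcal{BN}-(g-1)\mathcal W\big)-g(g-1)\psi+\sum_{h=1}^{g-1}h(h-1)\delta_{g-h}.$$

So Theorem A can be written, for suitable $u,v\in\mathbb Q$, as

$$[\mathfrak D_\mu]=u\,\mathcal{BN}+v\,\mathcal W+\tilde m_g\psi-\sum_{h=1}^{g-1}\tilde m_h\delta_{g-h}.\tag{12}$$

For $\mu$ as in part 1, Lemma 5 gives $\tilde m_g>0$. A combination of $\mathcal{BN}$ and $\mathcal W$ with no $\lambda$ or $\delta_0$ term is zero. This proves part 1.

Now let $\mu=(s,s,s)$ and $t=\tilde m_g/\binom{g+1}2>0$. Equation (12) becomes

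$$[\mathfrak D_\mu]=\frac{6b_0}{g+1}\mathcal{BN}+\frac c{\binom{g+1}2}\mathcal W+t\lambda+\sum_{h=1}^{g-1}\left(t\tbinom{h+1}2-\tilde m_h\right)\delta_{g-h}.$$

All these coefficients are positive. For the boundary terms, Lemma 5 and $\tilde m_1=0$ give

$$\tilde m_h\le\tilde m_g\frac{h(h-1)}{g(g-1)}<\tilde m_g\frac{h(h+1)}{g(g+1)}=t\tbinom{h+1}2\qquad(1\le h<g).$$

The classes $\mathcal W$ and $\lambda$ are $\mathbb Q$-effective. So is $\mathcal{BN}$ when $g+1$ is composite [EH87]. Finally, $\psi$ is a positive combination of $\mathcal W,\lambda,\delta_1,\dots,\delta_{g-1}$. Hence $[\mathfrak D_\mu]-\varepsilon\psi$ is $\mathbb Q$-effective for small rational $\varepsilon>0$. Since $\psi$ is big, so is $\mathfrak D_\mu$. ∎

For $s\ge4$ with $3s+1$ prime, this argument does not decide whether $\mathfrak D_{(s,s,s)}$ is big.
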